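\documentclass[]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\obra}[3]{{\sc #1} {\em #2}. {#3}.}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{{\em Proof \/.-}}{\hfill $\square$\newline}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Stratification of three-dimensional real flows]
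{Stratification of three-dimensional real flows without Morse--Smale or non-resonance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be an analytic vector field with an isolated singularity at $0\in\R^3$, whose reduction of singularities has only hyperbolic singular points and no cycles or polycycles on the divisor. Alonso-Gonz\'alez and Sanz S\'anchez decomposed suitable neighborhoods of the origin into finitely many parabolic, elliptic and hyperbolic strata, under a Morse--Smale condition and a non-resonance condition. We remove both conditions, allow dicritical components free of singular points, and stratify every small ball. The main tool is a Hardy field of curves that is preserved by the passage through three-dimensional saddles with real eigenvalues. Examples show that the result fails for elementary singular points and in dimension four.
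\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the classical theorem of Poincar\'e and Bendixson (see \cite{Dum}), an isolated singularity of a planar analytic vector field is either of center-focus type or surrounded by finitely many hyperbolic, elliptic and parabolic sectors. Alonso-Gonz\'alez and Sanz S\'anchez \cite{AS1,AS2} gave a version of this theorem in dimension three. Our aim is to prove it without their conditions on saddle connections.

We use their terminology. A {\em stratification} is a partition into connected submanifolds such that the closure of each stratum is the union of that stratum and some strata of smaller dimension. Let $\xi$ be an analytic vector field with an isolated singularity at $0\in\R^3$. An open neighborhood $U$ of $0$ is {\em analytically $\xi$-stratifiable} if it has a finite analytic stratification into sets saturated by $\xi|_U$ with the following property. In each direction of time, either all the trajectories of a stratum tend to $0$, or all of them escape from $U$. Our first result, whose hypotheses are explained below, is the following.

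\begin{theorem}\label{th:balls}
Suppose that $\xi$ has a hyperbolic and acyclic reduction of singularities, in which no singular point lies on a dicritical component of the divisor. Then every sufficiently small open ball centered at $0$ is analytically $\xi$-stratifiable.
\end{theorem}

A {\em foliated manifold} $(M,D,\LL)$ consists of a three-dimensional analytic manifold $M$ with boundary and corners, its compact boundary $D$, and an oriented analytic foliation by curves $\LL$ with $\Sing(\LL)\subset D$. A reduction of singularities $\pi:M\to(\R^3,0)$ of $\xi$, such as Panazzolo's \cite{Pan}, produces one. The map $\pi$ is proper and analytic, $D=\pi^{-1}(0)$, and outside $D$ the map $\pi$ is an isomorphism taking $\LL$ to the foliation of $\xi$. A component of $D$ is {\em dicritical} if it is not invariant. The foliated manifold is:
\begin{itemize}
\item {\em Non-dicritical}, if all components of $D$ are invariant.
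\item {\em Hyperbolic}, if all singular points are hyperbolic.
\item {\em Acyclic}, if every half-orbit that remains in $D$ for all time converges to a singular point, and $D$ contains no polycycle (homoclinic loops included).
\end{itemize}
For an invariant sphere $D$, acyclicity amounts to the absence of cycles and polycycles, by the Poincar\'e--Bendixson theorem. This is the definition in \cite{AS2}.

An {\em analytic $\LL$-stratification} of an open neighborhood $U$ of $D$ is a finite analytic stratification into sets $A$ that are saturated in $U$, such that all leaves of $A$ have the same limit sets $\alpha(A)$, $\omega(A)$ in $U$, each of them empty or a singular point.

\begin{theorem}[Main result]\label{th:main}
Let $(M,D,\LL)$ be non-dicritical, hyperbolic and acyclic. There exist a fundamental system $\{U_n\}$ of open neighborhoods of $D$, a finite set $J$, and analytic $\LL$-stratifications $\{A^n_j\}_{j\in J}$ of $U_n$ such that:
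\begin{enumerate}[(i)]
\item Each stratum is contained in $D$ or disjoint from $D$, and which of the two holds depends only on $j$.
\item The closure of each stratum meets $D$.
\item The dimension of $A_j^n$, the sets $\alpha(A_j^n)$ and $\omega(A_j^n)$, and the incidence relations $A_i^n\subset\overline{A_j^n}$ do not depend on $n$.
\end{enumerate}
\end{theorem}

\begin{remark}{\em
The main theorem of \cite{AS2} has three further hypotheses: $D$ is a sphere, all saddle connections in $D$ lie in the intersections of its components (Morse--Smale type), and no multiple saddle connection is resonant. Its uniformity statement for analytic stratifications concerns the hyperbolic and elliptic strata, whereas (iii) covers all strata. On the other hand, in \cite{AS2} the stratification induced on $D$ is the same for all $n$, while here only its combinatorial type is the same. This loss is unavoidable in the presence of resonances (Section~\ref{ex:cube}).
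}\end{remark}

One would like to replace ``hyperbolic'' by ``elementary'', which is all that reduction of singularities guarantees, and to have the theorem in every dimension. Both statements are false (Sections~\ref{ex:hopf} and \ref{ex:four}). We do not decide what happens for non-hyperbolic points with real eigenvalues, or for singular points on dicritical components.

The Morse--Smale and non-resonance conditions come from the study of multiple saddle connections in \cite{ACC}. In \cite{AS1,AS2} they ensure that the surfaces which separate the dynamics are pairwise disjoint near $D$. Without them, these surfaces may meet, and one must show that they do so along finitely many leaves or families of leaves. This is a question of the same kind as Dulac's problem for hyperbolic polycycles. We use Ilyashenko's idea of continuing transition maps to complex domains \cite{Il,IY}. Cancellations between coordinates produce iterated logarithms, so we work in a variant of Speissegger's Hardy field \cite{Spe}. That field contains the transition maps of planar saddles, and it was applied to planar flows in \cite{BFPR}. Other related results for planar transition maps are the o-minimality theorem of \cite{KRS} and the uniform bound on limit cycles announced in \cite{OAI}; we use neither. Asymptotics of Dulac maps in dimension three were studied in \cite{BN}. The new analytic fact proved here is that curves with coordinates in the Hardy field are preserved by the passage through a three-dimensional saddle with real eigenvalues, in both directions and whatever the resonances.

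Section~\ref{sec:background} sets up the domains to be stratified. Section~\ref{sec:saddle} proves the result on the passage through a saddle. In Section~\ref{sec:strata} we stratify general subanalytic domains and deduce Theorem~\ref{th:balls}; the fitting domains of \cite{AS1} are not needed. Section~\ref{sec:proof} proves Theorem~\ref{th:main}, and Section~\ref{sec:examples} contains the examples.

\section{Background on foliated manifolds}\label{sec:background}

\subsection{Conventions}
After shrinking $M$ around $D$, we regard it as a closed subset of an analytic manifold $\wt M$ without boundary, embedded in a Euclidean space, to which $\LL$ extends. Oriented real analytic line bundles are trivial, so $\LL$ is generated by an analytic vector field $X$. Its flow is $\phi_t$. A hyperbolic zero of $X$ is a sink, a source or a saddle. A saddle is {\em real} if its eigenvalues are real, and a {\em saddle-focus} otherwise. The local invariant manifolds $W^s_\loc$, $W^u_\loc$ are analytic (see \cite{CS}).

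Our subanalytic sets are relatively compact, hence definable in the o-minimal structure $\R_{an}$. We use analytic cell decomposition and uniform finiteness freely \cite{DM}. The flow for a bounded time, along orbit arcs in a compact set, is subanalytic. We also use the following theorem \cite[Section 2]{DMM}. Call {\em term} a function built from coordinates and constants by field operations, $n$-th roots and restricted analytic functions. Then every definable set is a Boolean combination of sign conditions on terms, and every definable function is piecewise a term.

\begin{lemma}\label{lm:divisor}
Let $p\in D$ be a hyperbolic zero that lies only on invariant components. Then $W^s_\loc(p)\cap M$ or $W^u_\loc(p)\cap M$ is contained in $D$. If $p$ is a saddle-focus, exactly one branch of its one-dimensional invariant manifold lies in $M$, and it is transversal to $D$.
\end{lemma}
\begin{proof}
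If $h$ is a local equation of a component, then $Xh=ah$ and $a(p)$ is a real eigenvalue. If $a(p)>0$, then $|h|$ does not decrease along orbits near $p$, so $h=0$ on $W^s_\loc(p)$. The case $a(p)<0$ is symmetric. At a saddle-focus the linear part has only one invariant plane, that of the non-real eigenvalues. So there is only one component, and it is tangent to this plane.
\end{proof}

\subsection{A Lyapunov function}
Statements of the following type are classical. We give a proof, by a duality argument in the style of Sullivan \cite{Sul}, because our set $K$ need not be invariant.

\begin{lemma}\label{lm:lyapunov}
Let $K\subset\wt M$ be compact. Suppose that the zeros of $X$ in $K$ are hyperbolic, that every half-orbit contained in $K$ converges to one of them, and that $K$ contains no polycycle. Then there is an analytic function $f$ near $K$ that takes distinct values at the zeros and satisfies $Xf>0$ elsewhere.
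\end{lemma}
\begin{proof}
Let $S$ be the set of zeros in $K$, and $\widehat K$ the preimage of $K$ under the spherical blow-up of $S$. If $f$ is smooth and $df=0$ on $S$, then $Xf/|X|^2$ extends continuously to $\widehat K$. It suffices to find such an $f$ for which this extension is positive. Indeed, positivity persists under $C^2$-small perturbations with $df=0$ on $S$, so we can then make $f$ polynomial with distinct values on $S$.

If no such $f$ exists, the Hahn--Banach theorem gives a probability measure $\mu$ on $\widehat K$ that annihilates all these functions. The measure $\mu'=|X|^{-2}\mu$ on $K\setminus S$ satisfies $\int Xg\,d\mu'=0$ whenever $g$ is locally constant near $S$. Looking in flow boxes, we see that its support is a union of whole orbits. These orbits connect points of $S$.

Suppose that $\mu'\ne0$. As there are no polycycles, there is $p\in S$ at which some orbit of the support starts and none ends. Near $p$ the support lies in $W^u_\loc(p)$, since otherwise it would accumulate on $W^s_\loc(p)\setminus\{p\}$. Take coordinates $x$ at $p$ such that $|x|$ increases strictly along the orbits of $W^u_\loc(p)$. Let $g$ be a non-decreasing function of $|x|$, equal to $0$ near $p$ and to $1$ outside a small ball. Then $\int Xg\,d\mu'>0$, a contradiction.

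So $\mu$ is carried by the exceptional spheres. But $Xf/|X|^2$ is positive on them if $f$ is, near each point of $S$, a quadratic Lyapunov function of the linear part. This is again a contradiction.
\end{proof}

\subsection{Admissible domains}
Let $\Delta\subset U$ be relatively compact subanalytic subsets of $\wt M$. Assume that $U$ is locally closed, that $\Delta$ is closed in $U$ with $\dim\Delta\le2$, and that $U\setminus\Delta$ is open in $\wt M$. The set $\partial U:=\overline U\setminus U$ is compact. A point $e\in\partial U$ is {\em clean} if $e\notin\overline\Delta$ and $\partial U$ is, near $e$, an analytic surface transversal to $X$.

\begin{definition}
The pair $(U,\Delta)$ is {\em admissible} if:
\begin{enumerate}[({A}1)]
\item The local flow of $X$ preserves $U$ and $\Delta$.
\item The zeros of $X$ in $\overline U$ are hyperbolic and belong to $U$, and there is a function $f$ as in Lemma~\ref{lm:lyapunov} near $\overline U$.
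\item Each branch in $U$ of the one-dimensional invariant manifold of a saddle-focus leaves $U$ at a clean point.
\end{enumerate}
\end{definition}

Fix an admissible pair with $m$ zeros. A {\em leaf} is an orbit of the flow restricted to $U$. We write $\ell_x$ for the leaf through $x$, and $\Sat(A)$ for the union of the leaves meeting $A$. The closure in $U$ of a saturated set is saturated. The leaves in (A3) are called {\em axes}. Let $Y$ be the union of the zeros and of the closures of the axes; it is compact.

By (A2), a half-leaf either converges to a zero or reaches $\partial U$ at a finite {\em exit time}. Its {\em end} is that zero, or the connected component of $\partial U$ that contains the exit point. A set $A\subset U$ is {\em coherent} if both ends of $\ell_x$ are independent of $x\in A$ and the finite exit times are continuous on $A$. A half-leaf is {\em robust} if it converges to a sink or a source, or exits at a clean point. If both halves of $\ell_x$ are robust, then $x$ has a coherent neighborhood.

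\begin{lemma}\label{lm:basic}
\begin{enumerate}[(a)]
\item Let $x_n\to x$ in a coherent set, and let $z_n=\phi_{t_n}(x_n)\in\ell_{x_n}$ converge to $z\in U$. Then either $z$ is a zero in $\overline{\ell_x}$, or $t_n\to t$ and $z=\phi_t(x)\in\ell_x$.
\item There is $\nu$ such that every orbit arc in $\overline U$ meets at most $\nu$ leaves.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Passing to subsequences, assume that $t_n\to t\in[0,\infty]$; negative times are symmetric. If the exit time of $x$ is finite, then $t$ does not exceed it, and equality would give $z\in\partial U$. If the end is a zero $p$ and $t=\infty$, the monotonicity of $f$ gives $f(\phi_s(z))=f(p)$ for all small $s$, so $z=p$. In the remaining cases $z=\phi_t(x)\in\ell_x$, and $t$ is determined by $f(z)$.

(b) Near $\partial U$ the function $Xf$ has a positive lower bound. Hence the times at which the arc is in $\partial U$ are covered by a bounded number of intervals of a fixed small length. Apply uniform finiteness in each of them.
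\end{proof}

\section{The passage through a saddle}\label{sec:saddle}

\subsection{A Hardy field}
For $C\ge1$ put
$$\Omega_C=\{\zeta\in\mathbb C:\ \re\zeta>C(1+|\im\zeta|)^{1/2}\}.$$
Estimates on functions of $\zeta$ are understood to hold uniformly on $\Omega_C$ for some $C$, which may change from one estimate to the next. We use three facts.
\begin{enumerate}[(Q1)]
\item Every power of $|\zeta|$ is $O(e^{\eps\re\zeta})$, for every $\eps>0$.
\item Given $C$, the logarithm maps $\Omega_{C'}$ into $\Omega_C$ for $C'$ large. So do the translations of modulus at most $1$, and any given map $r\zeta+O(\log|\zeta|)$ with $r>0$.
\item A bounded holomorphic function on $\Omega_C$ that is $O(e^{-N\zeta})$ on the real axis for every $N$ vanishes identically.
\end{enumerate}
The first two are elementary. The third is the Phragm\'en--Lindel\"of lemma \cite[Lemma 24.37]{IY}, stated there for the domains $\{z+C'\sqrt{1+z}:\re z>0\}$. For $C'$ large, such a domain lies in $\Omega_C$.

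The next construction follows \cite{Spe}, except that the domain may depend on the order of approximation. Put $\KK_0=\R$. A germ $g$ of real function at $+\infty$ belongs to $\KK_{k+1}$ if, for every $N$, it extends holomorphically to some $\Omega_C$ and
\begin{equation}\label{eq:K}
g(\zeta)=\sum_r a_r(\log\zeta)\,e^{-r\zeta}+O(e^{-N\re\zeta}),
\end{equation}
where the sum is finite, $r\in\R$ and $a_r\in\KK_k$. Note that $\KK_{k+1}$ contains any germ that can be approximated by its elements within $O(e^{-N\re\zeta})$ for every $N$. By induction $\KK_k\subset\KK_{k+1}$. Put $\KK=\bigcup_k\KK_k$.

\begin{lemma}\label{lm:K}
\begin{enumerate}[(a)]
\item $\KK_k$ is an $\R$-algebra closed under differentiation.
\item Every non-zero $g\in\KK_k$ satisfies $g=c\,e^{l}(1+o(1))$, where $c\in\R^*$ and $l=r_0\zeta+r_1\log\zeta+\dots+r_{k-1}\log_{k-1}\zeta$. Here $r_i\in\R$ and $\log_i$ is the $i$-th iterated logarithm.
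\item If $u\in\KK_k^n$ tends to $u_*$ and $F$ is real analytic at $u_*$, then $F(u)\in\KK_k$.
\item If $g\in\KK_k$ is positive, then $g^s\in\KK_k$ for all $s\in\R$, and $\log g\in\KK_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By (b) for $k-1$, a non-zero coefficient $a_r(\log\zeta)$ lies in modulus between two powers of $|\zeta|$. With (Q1), this shows that $\KK_k$ is an algebra. For derivatives, use Cauchy's estimates and the identity $(a(\log\zeta))'=(a'e^{-\zeta})\circ\log$.

Suppose that for some $N$ the sum (\ref{eq:K}) has a non-zero term with $r<N$. Taking the least such $r$, we get
\begin{equation}\label{eq:lead}
g=a_r(\log\zeta)\,e^{-r\zeta}\,(1+O(e^{-\eps\re\zeta}))
\end{equation}
for some $\eps>0$, and (b) follows by induction. If there is no such $N$, then $g=0$ by (Q3). Note that $e^l$ tends uniformly to $0$ or to $\infty$ when $l\ne0$. So limits along the real axis are uniform limits in some $\Omega_C$.

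In (c), by (\ref{eq:lead}) we can write
\begin{equation}\label{eq:split}
u=u^0(\log\zeta)+\delta,\qquad u^0\in\KK_{k-1}^n,\quad \delta\in\KK_k^n,\quad \delta=O(e^{-\eps\re\zeta}).
\end{equation}
The Taylor polynomials of $F$ at $u^0(\log\zeta)$, evaluated on $\delta$, belong to $\KK_k$ by induction. They approximate $F(u)$ to every exponential order.

For (d), note that $e^{sl}\in\KK_k$ and $l\in\KK_{k+1}$, and apply (c) to $g/(ce^l)$.
\end{proof}

Thus $\KK$ is a Hardy field. Each element is eventually continuous, monotone and of constant sign. A {\em $\KK$-curve} is a germ at $+\infty$ of a curve in $\wt M$ that has coordinates in $\KK$ and converges to a point of $\wt M$. By Lemma~\ref{lm:K}, terms map tuples in $\KK$ to $\KK$. Therefore:
\begin{enumerate}[(K1)]
\item A $\KK$-curve is eventually inside or eventually outside any given subanalytic set, and its composition with a subanalytic function is in $\KK$.
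\item Every half-branch of a subanalytic curve is parametrized by a $\KK$-curve: substitute $e^{-\zeta}$ in a Puiseux parametrization.
\end{enumerate}

\subsection{Dulac functions}
A real function $F(T,u)$, defined for $T$ large and $u$ near $u_*\in\R^n$, is a {\em Dulac function at $u_*$} if the following holds for every $N$. It extends holomorphically to some $\Omega_C\times\{|u-u_*|<\delta\}$, where it differs by $O(e^{-N\re T})$ from a finite sum of terms
$$b(u)\,T^je^{-rT},\qquad b\text{ real analytic at }u_*,\quad j\in\N,\quad r\in\R.$$
Dulac functions form an algebra. By Cauchy's estimates, it is closed under partial derivatives.

\begin{lemma}\label{lm:subst}
Let $F$ be a Dulac function at $u_*$. If $g\in\KK$ tends to $+\infty$ and $u\in\KK^n$ tends to $u_*$, then $F(\log g,u)\in\KK$.
\end{lemma}
\begin{proof}
We show by induction on $k$ that $F(\log g,u)\in\KK_{k+1}$ when $g\in\KK_k$ and $u\in\KK_k^n$. The case $k=0$ is vacuous. Write $g=ce^l(1+o(1))$, so that $r_0\ge0$.

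If $r_0>0$, then $T=\log g=r_0\zeta+O(\log|\zeta|)$. By (Q2) we may substitute it in the expansions of $F$. The terms $b(u)(\log g)^jg^{-r}$ are in $\KK_{k+1}$, and the errors are $O(e^{-Nr_0\re\zeta/2})$. This settles the case.

If $r_0=0$, then (\ref{eq:lead}) gives $\log g=T^0(\log\zeta)+\delta_0$. Here $T^0=\log g^0$ with $g^0\in\KK_{k-1}$, and $\delta_0\in\KK_k$ is exponentially small. Split $u$ as in (\ref{eq:split}). The function $T^0(\log\zeta)$ has bounded imaginary part, and its real part tends to $+\infty$ and is $O(\log|\zeta|)$. So $F$ is holomorphic, and bounded by a power of $|\zeta|$, on a polydisc of fixed radius centered at $(T^0(\log\zeta),u^0(\log\zeta))$. Its Taylor polynomials at this point, evaluated on $(\delta_0,\delta)$, approximate $F(\log g,u)$ to every exponential order. They belong to $\KK_{k+1}$, because the germs $(\partial^\beta F)(\log g^0,u^0)$ are in $\KK_k$ by induction.
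\end{proof}

\subsection{Normal form and transition map}
Consider a real saddle. Reversing time if necessary, suppose that its unstable manifold has dimension one. Straighten the invariant manifolds and divide $X$ by a positive analytic function. We obtain
$$\dot x=x,\qquad \dot v=g(x,v),\qquad g(x,0)=0,\qquad v=(v_1,v_2).$$
We take $D_vg(0,0)$ lower triangular in Jordan form, with diagonal part $-\Lambda$, where $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2)$ and $0<\lambda_1\le\lambda_2$. The monomial $x^iv^\alpha\partial_{v_j}$ has {\em divisor} $i-\langle\alpha,\lambda\rangle+\lambda_j$, and is {\em resonant} if this number vanishes. Let $I_N$ be the ideal $x^N\cdot(v_1,v_2)^N$.

\begin{lemma}\label{lm:normal}
For each $N\ge1$ there is a real analytic change of coordinates, which multiplies $x$ by a positive constant and preserves $\{v=0\}$, after which
$$\dot v=-\Lambda v+P(x,v)+R(x,v).$$
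Here $R\in I_N$, and $P$ is a polynomial made of resonant monomials. Moreover $P(0,v)=(0,\kappa v_1^d)$, where $\kappa=0$ unless $\lambda_2=d\lambda_1$ with $d\in\N$.
\end{lemma}
\begin{proof}
This is the proof of the Poincar\'e--Dulac theorem, carried out modulo $I_N$. A monomial outside $I_N$ has $i<N$ or $|\alpha|<N$. So there are $c>0$ and $n$ such that its divisor has modulus at least $c(i+|\alpha|)$ when $i+|\alpha|>n$. The usual polynomial changes of $v$ give $\dot v=-\Lambda v+P+Q$, with $P$ resonant of degree at most $n$ and $Q$ of order greater than $n$. The new variable $v+h(x,v)$ has the required equation if
\begin{equation}\label{eq:homol}
(x\partial_x-\Lambda v\cdot\partial_v+\Lambda)h\equiv P(x,v+h)-P-Q-D_vh\cdot(P+Q)\pmod{I_N}.
\end{equation}
Let $\mathcal B$ be the Banach space of real series whose monomials are outside $I_N$, have degree greater than $n$ and have $|\alpha|\ge1$. The norm is the sum of the moduli of the coefficients. The operator on the left of (\ref{eq:homol}) multiplies each monomial by its divisor. Hence, if $y\in\mathcal B$ is the left-hand side, then $\|h\|+\|D_vh\|\le C\|y\|$.

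We can make $\|P\|$ and $\|Q\|$ arbitrarily small. First rescale $v_2$ to shrink the nilpotent linear part, and then rescale all variables by the same factor. The right-hand side of (\ref{eq:homol}), with the monomials of $I_N$ deleted, is then a contraction of the unit ball of $\mathcal B$ as a function of $y$. Its fixed point gives $h$. The form of $P(0,v)$ follows by listing the resonant monomials with $i=0$.
\end{proof}

Rescale so that $R$ is holomorphic near the closed unit polydisc. On $\{x=0\}$ the flow is
$$E_t(u)=\big(e^{-\lambda_1t}u_1,\ e^{-\lambda_2t}(u_2+\kappa tu_1^d)\big).$$
Choose $\delta>0$ such that $|E_t(u)|<1$ for $t\ge0$ and $|u|\le2\delta$. For $|v|<\delta$ and $T$ large, denote by $(1,\Phi(T,v))$ the point reached in time $T$ from $(e^{-T},v)$. Put $\mu=\min(1,\lambda_1)$, and fix coordinates given by Lemma~\ref{lm:normal} for some $N\ge(\lambda_2+1)/\mu$.

\begin{lemma}\label{lm:dulac}
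We have $\Phi(T,v)=E_T(\Psi(T,v))$ with $\Psi(T,v)=v+O(e^{-\re T/2})$. The components of $\Phi$, of $\Psi$, and of the inverse $\Xi$ of $\Psi$ with respect to $v$ are Dulac functions at every real point of $\{|v|<\delta\}$.
\end{lemma}
\begin{proof}
Let $T\in\Omega_C$ and $x_0=e^{-T}$, and allow $v$ to be complex. We continue the solution along the broken line with vertices
$$0,\qquad \tfrac12\re T,\qquad \tfrac12\re T+i\im T,\qquad T.$$
Write it as $(x_0e^t,E_t(u(t)))$. Resonance means that $e^{\Lambda t}P(x_0e^t,e^{-\Lambda t}u)=P(x_0,u)$, and $P(x_0,u)-P(0,u)$ is divisible by $x_0$. Therefore
\begin{equation}\label{eq:u}
\dot u=x_0\,P_1(x_0,t,u)+DE_{-t}(E_tu)\,R(x_0e^t,E_tu),\qquad u(0)=v,
\end{equation}
with $P_1$ a polynomial. As long as $|u|\le2\delta$, the solution stays in the unit polydisc. This holds on the first side of the line by the choice of $\delta$, and on the other two by (Q1) if $C$ is large. Also, for some constant $A$,
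$$|x_0e^t|=e^{-\re(T-t)},\qquad |E_tu|\le|T|^Ae^{-\lambda_1\re t},\qquad\|DE_{-t}(E_tu)\|\le|T|^Ae^{\lambda_2\re T}.$$
Since $R\in I_N$, the last term of (\ref{eq:u}) is bounded by a power of $|T|$ times $e^{-(N\mu-\lambda_2)\re T}$. The line has length at most $2|T|$. Hence the solution exists up to $T$, and
\begin{equation}\label{eq:close}
u(t)=v+O(e^{-\re T/2})
\end{equation}
along the line. The function $\Psi=u(T)$ is holomorphic in $(T,v)$.

The Picard iterates of $\dot u=x_0P_1$ are polynomials in $(x_0,t,v)$. By the same estimates, the $j$-th iterate differs from $u$ by $O(e^{-j\re T/2})+O(e^{-(N\mu-\lambda_2-1)\re T})$. Thus $\Phi$ is exponentially small, and it has an expansion of the required kind up to order $N\mu-\lambda_2-1$.

To get all orders, take coordinates $(x',v')$ for a larger $N'$, with $x'=e^{\tau_1}x$, and let $\Phi'$ be their transition map. Given a real $v_*$, choose $\tau_2$ such that $\phi_{\tau_2}(0,v_*)$ lies in $\{|v'|<\delta'\}$. For $v$ near $v_*$ we have
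$$\Phi(T,v)=H_2\big(\Phi'(T-\tau_1-\tau_2,\,H_1(e^{-T},v))\big).$$
The maps $H_1$ and $H_2$ are compositions of a change of coordinates with the flow for time $\tau_2$ and $\tau_1$, respectively. They are analytic at $(0,v_*)$ and at $0$. Expand $H_1$ in powers of $e^{-T}$, and $H_2$ in powers of its exponentially small argument. This gives an expansion of $\Phi$ up to order $N'\mu-\lambda_2-1$. So $\Phi$ is a Dulac function, and so is $\Psi=E_{-T}\circ\Phi$.

Finally, $\Xi(T,u)$ is the limit of the iteration $v^0=u$, $v^{j+1}=u-(\Psi(T,v^j)-v^j)$. By (\ref{eq:close}) and Cauchy's estimates, $\Xi-v^j=O(e^{-j\re T/2})$. Taylor expansion at $u$ shows that each $v^j$ is a Dulac function. Hence so is $\Xi$.
\end{proof}

\begin{proposition}\label{pro:passage}
Let $p$ be a real saddle of either index and $B$ a neighborhood of $p$. Let $\g$ be a $\KK$-curve, not contained in $W^s_\loc(p)$, whose limit $a\in W^s_\loc(p)\setminus\{p\}$ is close enough to $p$. Then there is a $\KK$-curve $\g'(\zeta)=\phi_{t(\zeta)}(\g(\zeta))$, with $t$ positive and continuous, whose limit $a'$ is in $W^u_\loc(p)\setminus\{p\}$. The orbit arcs from $\g(\zeta)$ to $\g'(\zeta)$ lie in $B$, and accumulate only on the broken orbit from $a$ through $p$ to $a'$.
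\end{proposition}
\begin{proof}
Take the coordinates above inside $B$. Changing the sign of $x$ if necessary, we work in $\{x>0\}$. If $\dim W^s(p)=2$, write $\g=(x,v)$ and put $\g'=(1,\Phi(\log(1/x),v))$. This is a $\KK$-curve by Lemmas~\ref{lm:subst} and \ref{lm:dulac}.

If $\dim W^s(p)=1$, we use the coordinates for $-X$ and must invert the transition. After a flow of bounded time, $\g=(1,w)$ with $w\in\KK^2$ non-zero and tending to $0$. We first find $T$ such that $e^T\in\KK$ and $u=E_{-T}(w)$ has a finite limit $u_*\ne0$.
\begin{itemize}
\item If $w_1=0$, take $e^T=|w_2|^{-1/\lambda_2}$.
\item Otherwise put $e^{T_1}=|w_1|^{-1/\lambda_1}$, so that $E_{-T_1}(w)=(\pm1,b)$ with $b\in\KK$. If $b$ is bounded, take $T=T_1$.
\item If $b$ is unbounded, take $T=T_1-s$ with $s=\lambda_2^{-1}\log|b|$. Then $u=E_s(\pm1,b)$ tends to $(0,\pm1)$.
\end{itemize}
Subtracting a constant from $T$, we get $0<|u_*|<\delta$. Since $E_T(u)=w\to0$, we have $T\to+\infty$. Now $u\in\KK^2$, so $v=\Xi(T,u)\in\KK^2$ by Lemma~\ref{lm:subst}. Moreover $v\to u_*$ and $\Phi(T,v)=w$. Take $\g'=(e^{-T},v)$.

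In both cases, the assertions on the orbit arcs follow from (\ref{eq:close}).
\end{proof}

\section{Stratification of admissible domains}\label{sec:strata}

In Sections~\ref{sec:follow}--\ref{sec:thestrata} we fix an admissible pair $(U,\Delta)$.

\subsection{The leaves through a curve}\label{sec:follow}

\begin{lemma}\label{lm:follow}
Let $\g$ be a $\KK$-curve in $U$ whose limit is not in $Y$. Let $\Gamma$ be a subanalytic set with $\overline\Gamma\cap Y=\emptyset$ that meets each leaf in a finite set. Then, for $\zeta$ large:
\begin{enumerate}[(a)]
\item The ends of $\ell_{\g(\zeta)}$ are constant, and the finite exit times are continuous.
\item The set $\ell_{\g(\zeta)}\cap\Gamma$ consists of a constant number of points $\phi_{t_i(\zeta)}(\g(\zeta))$. Each $t_i$ is continuous and each of these points describes a $\KK$-curve.
\item As $\zeta\to\infty$, the leaves $\ell_{\g(\zeta)}$ accumulate only on zeros and on at most $2m+2$ orbit arcs contained in $\overline U$.
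\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry it suffices to follow the positive half-leaves. Fix neighborhoods $B_p$ of the zeros that miss $\partial U\cup\overline\Gamma$. The positive orbit of the limit $a$ of $\g$ either leaves $\overline U$ or converges to a zero $p$. Choose $t_0$ such that $\phi_{t_0}(a)\notin\overline U$ in the first case, and such that $\phi_{t_0}(a)\in W^s_\loc(p)$ is very close to $p$ in the second.

Up to time $t_0$, the following data are subanalytic in the initial point: whether the leaf exits, when and through which component it does so, and the times at which it meets $\Gamma$. By (K1), the lemma holds for this part of the leaves. We are done if the leaves exit by time $t_0$, as they do in the first case. Otherwise $\g_1=\phi_{t_0}\circ\g$ is a $\KK$-curve in $U$, and we are done if it lies in $W^s_\loc(p)$. In the remaining case $p$ is a saddle, and there are three possibilities.

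{\em The saddle $p$ is real.} Proposition~\ref{pro:passage} carries $\g_1$ through $B_p$ to a $\KK$-curve $\g'$ in $U$. Its limit lies on a leaf that starts at the real saddle $p$, so it is not in $Y$. We repeat the argument with $\g'$. The values of $f$ at the successive zeros increase, so there are at most $m$ repetitions.

{\em The point $p$ is a saddle-focus with $\dim W^s(p)=1$.} Then the orbit of $a$ contains an axis. Since $a\notin Y$, it passes through the clean point of this axis at a time in $(0,t_0)$. Nearby orbits cross $\partial U$ there. So the leaves exit before $t_0$, and this case does not occur.

{\em The point $p$ is a saddle-focus with $\dim W^s(p)=2$.} By (K1), $\g_1$ stays on one side of $W^s_\loc(p)$. Its orbits follow that of $a$ towards $p$, and then follow one fixed branch of $W^u(p)$. This branch lies in $\overline U$ near $p$, so it is an axis. The leaves remain close to it and miss $\Gamma$. They exit near its clean point, with a continuous exit time.
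\end{proof}

\subsection{Generating curves}
A {\em generating set of order $k$} is a subanalytic set $G\subset U$ such that:
\begin{enumerate}[(G1)]
\item $\dim G\le1$, $\overline G\cap Y=\emptyset$, and each leaf meets $G$ in at most $k$ points.
\item $G$ meets every leaf outside $Y$ that lies in $\Delta$ or has a non-robust half.
\end{enumerate}

\begin{lemma}\label{lm:generating}
There is a generating set of order $2$.
\end{lemma}
\begin{proof}
We construct a set that accounts for the positive half-leaves and meets each leaf at most once. The negative ones are treated in the same way.

For each saddle $p$, take the intersection of $U$ with a small sphere in $W^s_\loc(p)$ transversal to $X$. Omit it when $p$ is a saddle-focus with $\dim W^s(p)=1$. For each sink, take the intersection of $\Delta$ with a small transversal sphere. These sets are compact, have dimension at most one, and miss $Y$.

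Let $P$ be the subanalytic set of non-clean points of $\partial U$ at which a positive half-leaf exits. Outside a set of dimension at most one, $\partial U$ is disjoint from $\overline\Delta$ and is locally an analytic surface, either transversal or everywhere tangent to $X$. No leaf exits through a tangent piece. So $\dim P\le1$. Also $\overline P\cap Y=\emptyset$, because the clean points form an open subset of $\partial U$ containing $Y\cap\partial U$. For $e\in P$, let $\tau(e)$ be the largest $\tau\le\eps$ such that $\phi_{-t}(e)\in U$ for $0<t<\tau$. We add the points $\phi_{-\tau(e)/2}(e)$. For $\eps$ small, their closure misses $Y$.

A leaf of $\Delta$ cannot exit at a clean point, so (G2) holds.
\end{proof}

Let $G$ be a generating set. A point of $G$ is {\em ordinary} if it has a neighborhood $I$ in $G$ with these properties:
\begin{itemize}
\item $I$ is a coherent analytic arc, transversal to $X$, and is contained in $\Delta$ or disjoint from $\Delta$.
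\item The times at which $\ell_y$ meets $G$ are given by finitely many continuous functions of $y\in I$.
\end{itemize}
By (G1), $G$ is tangent to $X$ at only finitely many points. Apply (K2) and Lemma~\ref{lm:follow}, with $\Gamma=G$, to the half-branches of $G$ at any point of $\overline G$. It follows that all the other points of $G$ near that point are ordinary. By compactness, there is a finite set $\Theta\subset\overline G$ that contains $\overline G\setminus G$ and all non-ordinary points. Each component of $G\setminus\Theta$ is a circle or an open arc with extremities in $\Theta$. The {\em size} $\chi$ of $(G,\Theta)$ is the cardinality of $\Theta$ plus the number of these components.

\subsection{The strata}\label{sec:thestrata}
Let $Z^1$ be the union of the zeros, the axes, the leaves through points of $\Theta$, and the leaves that contain an accumulation point of $\ell_y$ as $y\in G$ tends to a point of $\Theta$. Put $Z=Z^1\cup\Sat(G)$. The strata are:
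\begin{enumerate}
\item[(d0)] The zeros.
\item[(d1)] The other leaves of $Z^1$.
\item[(d2)] The connected components of $Z\setminus Z^1$.
\item[(d3)] The connected components of $U\setminus Z$.
\end{enumerate}

\begin{theorem}\label{th:domain}
These sets form a finite analytic stratification of $U$ into saturated coherent sets, each contained in $\Delta$ or disjoint from it. Their number is bounded in terms of $X$, $(U,\Delta)$, $k$ and $\chi$. For each component $I$ of $G\setminus\Theta$, the set $\Sat(I)$ is a union of strata.
\end{theorem}
\begin{proof}
{\em Dimensions zero and one.} There are at most $2\chi$ half-branches of $G$ at points of $\Theta$. By Lemmas~\ref{lm:follow}(c) and \ref{lm:basic}(b), the number of leaves in $Z^1$ is at most
$$n_1=3m+\chi+2\chi(2m+2)\nu.$$
Each non-singular leaf is an embedded analytic curve, and its closure in $U$ adds only zeros. So $Z^1$ is closed in $U$.

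{\em Dimension two.} Let $x\in U\setminus Z^1$ be a limit of points $x_n\in\ell_{y_n}$, with $y_n\in G$ and $y_n\to y$. By the definition of $Z^1$, we have $y\notin\Theta$, so $y$ is ordinary. By Lemma~\ref{lm:basic}(a), $x\in\ell_y$ and the times from $y_n$ to $x_n$ converge. Hence $Z$ is closed in $U$.

The same argument shows that, near a point $x\in Z\setminus Z^1$, the set $Z$ is a union of finitely many sheets, one for each $y\in\ell_x\cap G$. The sheet of $y$ is the analytic surface germ swept out by the flow from the germ of $G$ at $y$. By the second property of ordinary points, each sheet is contained in each of the others. So they all coincide, and $Z\setminus Z^1$ is an analytic surface.

Along this surface, the ends and membership in $\Delta$ are locally constant, and the finite exit times are continuous. The argument also shows that $\Sat(I)\setminus Z^1$ is open and closed in it. Each stratum (d2) contains a component of $G\setminus Z^1$, so there are at most $\chi+kn_1$ of them. The frontier of such a stratum in $U$ is saturated and lies in $Z^1$. It is therefore a union of strata (d0) and (d1).

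{\em Dimension three.} By (G2), $\Delta\subset Z$ and all half-leaves in $U\setminus Z$ are robust. So the strata (d3) are open in $\wt M$ and coherent. Removing finitely many points, and then finitely many closed one-dimensional submanifolds, does not disconnect a three-manifold. Hence $U\setminus(\Delta\cup Z^1)$ has as many components as $U\setminus\Delta$. The strata (d2) outside $\Delta$ are disjoint connected closed hypersurfaces of this manifold. Removing one of them adds at most one component. This bounds the number of strata (d3).

The frontier in $U$ of a stratum $A$ of type (d3) is a saturated subset of $Z$. Let $S$ be a stratum (d2). Near a point of $S$, the set $Z=S$ divides a small ball of $\wt M$ into two halves. Each half lies in $U\setminus Z$ or is disjoint from $U$. So $S\cap\overline A$ is open and closed in $S$. Hence the frontier of $A$ is a union of strata of smaller dimension.
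\end{proof}

\subsection{Proof of Theorem~\ref{th:balls}}
Let $D'$ be the union of the dicritical components, and put
$$U=\{x\in M:|\pi(x)|<r\}\setminus D',\qquad\Delta=D\setminus D'.$$
Then (A1) holds. For $r$ small, (A2) follows from Lemma~\ref{lm:lyapunov} with $K=D$, since $D'$ contains no zeros. By Lemma~\ref{lm:divisor}, each axis is an analytic half-branch transversal to $D$. Along it, $|\pi|^2$ is a non-constant analytic function. So, for all small $r$, the axis crosses $\{|\pi|=r\}$ transversally when it first reaches it. This is (A3).

Each component of $\partial U$ lies in $D'$ or in $\{|\pi|=r\}$. The image of a half-leaf of $U\setminus\Delta$ tends to $0$ if its end is a zero or lies in $D'$. Otherwise it escapes from the ball. Thus $\{0\}$ and the images by $\pi$ of the strata of Theorem~\ref{th:domain} outside $\Delta$ form the required stratification. \hfill$\square$

\begin{remark}{\em
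The proof applies to any sufficiently small subanalytic open neighborhood of $0$ for which the axes exit at clean points. In the absence of saddle-foci this is no restriction.
}\end{remark}

Theorem~\ref{th:domain} also has a global consequence, in which no transversality is assumed.

\begin{corollary}
For the gradient of an analytic Morse function on a closed analytic Riemannian three-manifold, the partition into the sets $W^u(p)\cap W^s(q)$ is refined by a finite invariant analytic stratification. In particular, each of these sets has finitely many connected components.
\end{corollary}
\begin{proof}
All eigenvalues are real, so the whole manifold, with $\Delta=\emptyset$, is admissible.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $(M,D,\LL)$ be as in Theorem~\ref{th:main}. Let $f$ be given by Lemma~\ref{lm:lyapunov} for $K=D$, and let $\rho$ be the distance to $D$, a continuous subanalytic function. Start from $\{x\in M:\rho(x)<r\}$ with $r$ small. For each saddle-focus, remove a small closed semianalytic disc that is transversal to $X$, is disjoint from $D$, and is centered on the branch of Lemma~\ref{lm:divisor} near the singular point. We obtain an open neighborhood $U_0$ of $D$ such that $(U_0,D)$ is admissible. Unless otherwise stated, leaves and saturations refer to $U_0$.

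We shall construct arbitrarily small stratified neighborhoods of $D$ with a bounded number of strata. They are cut out by curves chosen one at a time, each much closer to $D$ than the preceding ones.

\subsection{Adding a curve close to the divisor}

\begin{lemma}\label{lm:add}
Let $(G,\Theta)$ have order $k$ and size $\chi$, and let $b$ be different from the values of $f$ at the zeros. For all sufficiently small $\eps>0$, put
$$C=\{x\in U_0:\ f(x)=b,\ \rho(x)=\eps\}.$$
Then $G\cup C$ is a generating set of order $k+1$. One can choose $\Theta'\supset\Theta$ for it so that $C\setminus\Theta'$ is a union of components of $(G\cup C)\setminus\Theta'$, and so that the size is bounded by a function of $k$ and $\chi$ that is independent of $G$, $b$ and $\eps$.
\end{lemma}
\begin{proof}
For $\eps_0$ small, $\Gamma=U_0\cap\{f=b,\ \rho\le\eps_0\}$ is compact and misses $Y$. Each leaf meets it at most once. Also $\dim C\le1$ for all but finitely many $\eps$. This gives the first assertion. By cell decomposition in families, there is a constant $n_0$ such that $C$, after removing a set $V_C$ of at most $n_0$ points, is an analytic curve with at most $n_0$ components.

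We claim that $C\cap Z$ has at most $2\chi$ points for $\eps$ small. Consider a half-branch of $G\setminus D$ at a point of $\Theta$. By Lemma~\ref{lm:follow}(b), the leaves through it eventually miss $\Gamma$ or cut it along a $\KK$-curve $\sigma$. The positive germ $\rho\circ\sigma$ is in $\KK$. So it has a positive lower bound or decreases strictly to $0$, and it takes each small value at most once.

Once small representatives of these half-branches are removed from $G\setminus(\Theta\cup D)$, what remains is a compact set of ordinary points outside $D$. By Lemma~\ref{lm:basic}(a), their leaves cut $\Gamma$ at a positive distance from $D$. The same holds for the finitely many leaves of $Z^1$ outside $D$. The claim follows.

Let $\Theta'$ consist of $\Theta$, $V_C$, and the points of $G\cup C$ on the leaves through $C\cap Z$. We add in this way at most $n_0+2\chi(k+1)$ points, which bounds the size. It remains to see that the other points are ordinary for $G\cup C$. The leaf through a point of $G\setminus\Theta'$ misses $C$. By Lemma~\ref{lm:basic}(a), so do the leaves through nearby points of $G$. A point of $C\setminus\Theta'$ lies in a stratum (d3). This stratum is open and coherent, and its leaves miss $G$ and meet $C$ at most once. Finally, $C$ is compact and $C\cap\overline G\subset\Theta'$, so $C\setminus\Theta'$ is open and closed in $(G\cup C)\setminus\Theta'$.
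\end{proof}

\subsection{Small neighborhoods}
Fix $(G_0,\Theta_0)$ for $U_0$ once and for all. Let $V$ be any open neighborhood of $D$ with compact closure in $U_0$. For $\eta>0$ small, list the numbers $f(p)\pm\eta$, where $p$ runs over the zeros, as $b_0<\dots<b_{2m-1}$. The extrema of $f|_D$ are attained at zeros, so $f(D)\subset(b_0,b_{2m-1})$. Define the {\em slabs}
$$M_j=U_0\cap\{b_{j-1}\le f\le b_j\},\qquad 1\le j\le 2m-1.$$
Each slab contains at most one zero. A {\em segment} of $M_j$ is its intersection with a leaf, which is connected.

Let $F_j$ be the union of $D\cap M_j$ and, if $M_j$ contains a zero, the parts in $M_j$ of its two local invariant manifolds. For $\eta$ small, $F_j$ is a compact union of segments contained in $V$. By Lemma~\ref{lm:divisor}, one of the two boundary levels of $M_j$, call it $\Sigma_j$, satisfies $F_j\cap\Sigma_j\subset D$. For $\eps_j>0$, put
$$C_j=\Sigma_j\cap\{\rho=\eps_j\},\qquad O_j=F_j\cup\big(M_j\cap\Sat(\Sigma_j\cap\{\rho<\eps_j\})\big).$$

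Segments through points close to $F_j$ stay close to $F_j$. This follows from continuity of the flow and, near a zero, from the fact that orbits enter along its stable manifold and leave along its unstable manifold. Those segments that are not in $F_j$ cross the slab from one boundary level to the other, and meet $\Sigma_j$ near $D$. Consequently, for $\eps_j$ small:
\begin{enumerate}[(O1)]
\item $O_j$ is open in $M_j$, and $\overline{O_j}$ is a compact subset of $V$.
\item $\overline{O_j}\setminus O_j\subset\Sat(C_j)$, and $O_j\cap\Sat(C_j)=\emptyset$.
\item In each direction, a segment of $O_j$ reaches a boundary level of $M_j$ or converges to the zero of $M_j$.
\end{enumerate}

Choose $\eps_1,\dots,\eps_{2m-1}$ in turn, so small that (O1)--(O3) hold and Lemma~\ref{lm:add} applies to the addition of $C_j$ to $G_0\cup C_1\cup\dots\cup C_{j-1}$. Theorem~\ref{th:domain} then gives a stratification $\mathcal S$ of $U_0$ in which each $\Sat(C_j)$ is a union of strata. The number of strata of $\mathcal S$ has a bound $n_*$ independent of $V$. Put
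$$U=\big(U_0\cap\{b_0<f<b_{2m-1}\}\big)\setminus\bigcup_j(M_j\setminus O_j).$$
This is an open neighborhood of $D$ contained in $V$.

\subsection{End of the proof of Theorem~\ref{th:main}}
Write $O_j^\circ=O_j\cap\{b_{j-1}<f<b_j\}$, an open set. A leaf that meets $O_j$ also meets $O_j^\circ$.

\begin{quote}
{\bf Claim.-} If one leaf of a stratum $A\in\mathcal S$ meets $O_j$, then all of them do.
\end{quote}

The set of $x\in A$ whose leaf meets $O_j^\circ$ is open in $A$. To see that it is closed, let $x_n\to x$ in $A$, and let $z_n\in\ell_{x_n}\cap O_j$ converge to $z\in\overline{O_j}$. By Lemma~\ref{lm:basic}(a), $z\in\overline{\ell_x}$. If $z$ is a zero, then $z\in O_j^\circ$ and $\ell_x$ meets $O_j^\circ$. Otherwise $z\in\ell_x$. If $z$ were not in $O_j$, then (O2) would give $A\subset\Sat(C_j)$, and so $A\cap O_j=\emptyset$, which is false. The claim follows.

Let $J(A)$ be the set of $j$ such that $A$ meets $O_j$. For such $j$ we have $A\cap M_j\subset O_j$. So $A\cap U$ is the disjoint union of the sets
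$$A'=A\cap\{b_{i-1}<f<b_j\},$$
where $\{i,\dots,j\}$ runs over the maximal strings of consecutive integers in $J(A)$. We check that these sets form an analytic $\LL$-stratification of $U$.

\begin{itemize}
\item The set $A'$ is open in $A$, so it is an analytic submanifold. Each leaf of $A$ meets $A'$ in exactly one leaf of $U$. A splitting of $A'$ into two open sets would thus give, by saturation, a splitting of $A$. Hence $A'$ is connected.
\item If the positive end of $A$ is a zero $p$ with $f(p)<b_j$, then $\omega(A')=\{p\}$. Otherwise, by (O3), all leaves of $A'$ reach the level $b_j$ and leave $U$, so $\omega(A')=\emptyset$. The set $\alpha(A')$ is treated in the same way.
\item Let $B'\ne A'$ be another such set, coming from $B\in\mathcal S$, that meets the closure of $A'$. By saturation, they meet at a point of some $O_h^\circ$. Then $h$ belongs to both strings, so $B\ne A$. Hence $B\subset\overline A$ and $\dim B<\dim A$. Every point of $B'\cap O_h^\circ$ is a limit of points of $A\cap O_h^\circ\subset A'$. Every leaf of $B'$ meets $O_h^\circ$, so $B'\subset\overline{A'}$.
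\end{itemize}

This stratification is compatible with $D$ and has at most $(2m-1)n_*$ strata. Now remove from $U$ all strata whose closure misses $D$. By the frontier condition, their union is closed in $U$, and it is saturated. What remains is an open neighborhood of $D$ in $V$, with an analytic $\LL$-stratification that satisfies (ii).

Let $V$ run through a fundamental system of neighborhoods of $D$. Since the number of strata is bounded, there are only finitely many possibilities for the data in (i) and (iii), up to renaming the strata. Passing to a subsequence completes the proof. \hfill$\square$

\section{Miscellaneous examples}\label{sec:examples}

\subsection{The strata in the divisor may have to move}\label{ex:cube}
On $M=[0,1]^2\times[-1,1]$, with $D=\partial M$, consider
$$X=(1-2z^2)\big(x(1-x)\partial_x+y(1-y)\partial_y\big)-z(1-z^2)\partial_z.$$
The zeros are the twelve points with $x,y\in\{0,1\}$ and $z\in\{0,\pm1\}$. They are hyperbolic and lie on the invariant sphere $D$. Outside the planes $z=0,\pm1$, the function $z^2$ decreases strictly. On each of these planes, $x+y$ is strictly monotone along non-singular orbits. So $D$ is acyclic. The saddles of the faces are joined only along edges of the cube. Thus all the hypotheses of \cite{AS2} hold, apart from non-resonance. We show that no fundamental system of $\LL$-stratified neighborhoods, compatible with $D$, induces a fixed stratification of $D$.

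The function $\theta=\log\frac{x}{1-x}-\log\frac{y}{1-y}$ is a first integral on $\{0<x,y<1\}$. Let $\ell_\theta\subset\{z=0\}$ and $\ell'_\theta\subset\{z=1\}$ be the leaves on which it takes the value $\theta$. Fix $\theta_0$, and let $U$ be a stratified neighborhood of $D$ so small that $\ell_{\theta_0}\not\subset\overline U$. As $\theta\to+\infty$, the leaf $\ell_\theta$ approaches $D$. So $\ell_{\theta_1}\subset U$ for some $\theta_1>\theta_0$.

Consider the arc $I_\eps=\{x=\eps,\ z=1/2,\ \theta_0\le\theta\le\theta_1\}$. As $\eps\to0$, the orbit through its point of parameter $\theta$ converges to the broken orbit formed by $\ell'_\theta$, the edge $\{x=y=0,\ 0\le z\le1\}$ and $\ell_\theta$. The convergence is uniform in $\theta$. For $\eps$ small, the leaf of $U$ through the extremity $\theta_1$ tends to $(1,1,0)$, while the leaf through the extremity $\theta_0$ escapes from $U$. Hence $I_\eps$ meets a stratum of dimension at most two.

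The same stratum $A$ occurs for a sequence $\eps\to0$. The negative half-orbits of $I_\eps$ lie in $U$, so the frontier of $A$ contains some $\ell'_\theta$ with $\theta\ge\theta_0$. This leaf is then a one-dimensional stratum in $D$. Since $\theta_0$ is arbitrary, the assertion follows.

\subsection{Elementary singular points are not enough}\label{ex:hopf}
The vector field
$$\xi=z(x\partial_y-y\partial_x)+(x^2+y^2-z^4)\partial_z$$
has an isolated zero at the origin. After the polar blow-up, the divisor is invariant. With $r^2=x^2+y^2+z^2$, the derivative of $z/r$ along the strict transform on the divisor is $(x^2+y^2)^2/r^4$. So the only singular points are the two poles, and the divisor is acyclic. In the chart $x=zx'$, $y=zy'$, the strict transform is
$$x'\partial_{y'}-y'\partial_{x'}+(x'^2+y'^2-z^2)(z\partial_z-x'\partial_{x'}-y'\partial_{y'}).$$
Its eigenvalues at the pole are $\pm i$ and $0$, and the other pole is symmetric. Thus the reduction is elementary, non-dicritical and acyclic. However, the circles $\{x^2+y^2=z^4,\ z=\text{const}\ne0\}$ are closed orbits that accumulate at $0$. So no neighborhood of $0$ is $\xi$-stratifiable.

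\subsection{The main result fails in dimension four}\label{ex:four}
On the closed unit disc $\mathbb D$, with $w=x+iy$ and $Q=x^2-y^2$, consider
$$\xi_0:\ \dot w=\big[-(1-|w|^2)+i(1-|w|^2+y)\big]w,\qquad \xi_1=x(1-Q)\partial_x-y(1+Q)\partial_y.$$
Both are tangent to $\partial\mathbb D$, and all their zeros are hyperbolic. The field $\xi_0$ has a source at $1$, a saddle at $-1$ and an attracting focus at $0$. Along it, $|w|$ decreases strictly in the punctured open disc. The field $\xi_1$ has a saddle at $0$, sinks at $\pm1$ and sources at $\pm i$. Along it, $Q$ increases strictly outside the zeros. Therefore
$$X=(1-z)\xi_0+z\xi_1+z(1-z)\partial_z+s(1-s)\partial_s$$
defines a non-dicritical, hyperbolic and acyclic foliation on $M=\mathbb D\times[0,1]^2$. Its zeros lie on the three-sphere $D=\partial M$.

Work in the face $s=0$, with coordinates $(w,z)$. The zero $p=(-1,0)$ has a two-dimensional unstable manifold. One of its leaves, in $\{z=0\}$, tends to the saddle-focus $(0,0)$. Take a short transversal arc in $W^u(p)$ that starts on this leaf and enters $\{z>0\}$. The flow carries it to a curve in $\{z=1/2\}$ that tends to $w=0$. Along this curve $\arg w\to\infty$, because the time spent near the saddle-focus tends to infinity.

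The stable manifold of $q=(0,1)$ cuts $\{z=1/2\}$ along a smooth curve through $w=0$. The points near $w=0$ that are not on this curve tend to the sinks $(\pm1,1)$. The spiral crosses the curve infinitely often. Hence the union of the leaves from $p$ to $q$ has infinitely many connected components. These leaves lie in $D$, so no neighborhood of $D$ has a finite $\LL$-stratification. The face $s=0$ also shows that (A3) cannot be omitted from Theorem~\ref{th:domain}.

\end{document}
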